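\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title{On the gap question for asymptotic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the gap question of Petrunin and Tuschmann in the negative: there is a smooth 4-manifold which carries complete metrics of arbitrarily small asymptotic curvature but no asymptotically flat metric. The obstruction is a finiteness theorem for certain lens space ends, which requires no assumption on asymptotic cones.
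\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence of asymptotically flat metrics on a given smooth manifold. Let $(M^m,g,p)$ be a connected complete non-compact Riemannian manifold and let $r$ be the distance from $p$. Its \emph{asymptotic curvature} is the scale invariant number
$$A(M,g)\equiv\limsup_{r\to\infty}r^2|Rm_g|.$$
We say that $g$ is
\begin{itemize}
\item \emph{asymptotically flat} ($\AF$) if $A(M,g)=0$;
\item \emph{conical} if all its blow-downs are one and the same metric cone.
\end{itemize}
This terminology follows \cite{PT,LS}. It is much weaker than the one used in general relativity, since there is no model end, no rate of decay and no bound on the number of ends.

Gromov observed that every open manifold has a complete metric with $A$ bounded by a dimensional constant \cite{Gromov,LoS}. Abresch \cite{Abresch} showed that every open surface has an $\AF$ metric, whereas faster than quadratic curvature decay forces finite topological type. Lott-Shen \cite{LoS} asked what can be said when $A$ is small, and Lott \cite{Lott} obtained finiteness theorems in the non-collapsed case under volume or convexity hypotheses. Petrunin-Tuschmann \cite{PT} proved that a conical $\AF$ manifold has finitely many ends. They determined the cones of the simply-connected ends up to one case, the half plane $\mathbb H$ in dimension 4, which was excluded by Li-Sun \cite{LS}. More is known under holonomy assumptions \cite{Minerbe,CL}, and Li-Zhang \cite{LZ} recently proved that Ricci-flat 4-manifolds with $A<\infty$ are conical.

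In 2001 Petrunin and Tuschmann asked whether small asymptotic curvature can always be removed.

\begin{question}[{\cite[Question 2]{PT}}]\label{q:gap}
Is there, for each $m$, a constant $C(m)>0$ such that every $m$-manifold which has a complete metric with $A\leq C(m)$ also has an $\AF$ metric?
\end{question}

It is known that this cannot be done while keeping the asymptotic cone. Indeed $\R^4$ has metrics asymptotic to $\mathbb H$ with $A$ arbitrarily small, but none with $A=0$ \cite{PT,LS}. Since $\R^4$ has a flat metric, this leaves Question \ref{q:gap} open. A negative answer needs an obstruction which depends only on the smooth manifold, applies to non-conical metrics, and distinguishes $A=0$ from $A\leq\epsilon$. Our main result is the following.

\begin{theorem}\label{thm:gap}
There is a connected oriented smooth 4-manifold $M$ which has a complete metric with $A\leq\epsilon$ for every $\epsilon>0$, but has no $\AF$ metric. In particular the answer to Question \ref{q:gap} is negative.
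\end{theorem}

The obstruction is provided by the next theorem.

\begin{theorem}\label{thm:finite}
There is a 3 dimensional lens space $L$ such that every oriented $\AF$ 4-manifold with $b_1<\infty$ has only finitely many ends diffeomorphic to $L\times[0,\infty)$.
\end{theorem}

Here is an outline of the proof. The decisive mechanism is due to Li-Sun \cite{LS}. If an end collapses along 2-tori with two rotation axes, the two rotation fields have the same limit. The rotational part $\tau$ of their difference changes much more slowly than the translational part $\sigma$ decays. Integrating from infinity gives $\tau=o(\sigma)$, and then the tori cannot collapse.

We apply this to ends which are not known to be conical. A weighted count of minimal geodesics replaces the cone assumption, and the choice of $L$ forces the two axes to exist and to persist. It follows that an end $L\times[0,\infty)$ looks like a finite quotient of $\R^4$ or $\R^3$. Such geometry propagates inwards to a scale which is independent of the end, and this gives finiteness. If instead a small error is allowed, then $\tau$ can be a non-zero constant, and ends of this type can branch off from a collapsed region at arbitrarily large scales.

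We prove Theorem \ref{thm:finite} in Section \ref{sec:proof} and construct $M$ in Section \ref{sec:example}. Section \ref{sec:discussion} lists some remaining questions.

\section{Proof of the finiteness theorem}\label{sec:proof}

Throughout this section $(M,g,p)$ is an oriented $\AF$ 4-manifold with $b_1(M)<\infty$. We pass to subsequences without further mention.

\subsection{The lens space}
By geometrization, a closed orientable 3-manifold with virtually solvable fundamental group is modeled on $S^3$, $S^2\times\R$, $\R^3$, Nil or Sol. Crisp-Hillman \cite{CH} (see also \cite[Chapter 5]{Hillman}) proved that exactly thirteen such manifolds embed locally flatly in $S^4$. The only lens space among them is $S^3$.

\begin{lemma}\label{lem:lens}
There is a lens space $L=L(n,k)$, with $n$ an odd prime and $k\not\equiv1 \bmod n$, such that the following hold for every closed connected hypersurface $N\subset L\times\R$ with virtually solvable fundamental group.
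\begin{itemize}
\item[(a)] If $N$ separates the two ends, then $\pi_1(N)\to\pi_1(L)$ is an isomorphism.
\item[(b)] If it does not, and $\pi_1(N)\to\pi_1(L)$ is non-trivial, then $\pi_1(N)$ is infinite.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be a large integer, determined below independently of $n$. Choose a prime $n\equiv1\bmod 8D!$ and a non-square $k$ modulo $n$. By quadratic reciprocity $\pm1,\dots,\pm D$ are non-zero squares modulo $n$. Let $\alpha$ generate $H^1(L;\Z_n)$ and let $\beta$ be the Bockstein homomorphism. For a closed oriented 3-manifold $Y$ mapping to $L$ put $Q(Y)=\langle\alpha\cup\beta\alpha,[Y]\rangle\in\Z_n$. Then $Q(L)$ is a non-square.

Since $H^1(L;\Z_2)=0$, the hypersurface $N$ separates and is orientable. It projects to $L$ with degree $\pm1$ in (a) and $0$ in (b), so $Q(N)$ is a non-square in (a) and zero in (b). In both cases its preimage $\widetilde N\subset S^3\times\R$ is connected, so is one of the thirteen manifolds. If $\widetilde N=S^3$ then $\pi_1(N)=\Z_n$ and $Q(N)\neq0$. It remains to show that otherwise $Q(N)$ is a square, which is non-zero if $\pi_1(N)$ is finite.

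Suppose $\widetilde N\neq S^3$. Then $N$ has a cover $N'$ of universally bounded degree $d$ which is a principal circle bundle over $S^2$ or $T^2$, or a torus bundle with Anosov monodromy. This is standard if $\pi_1(N)$ is infinite. If it is finite, then $\pi_1(N)=\Z_n\times\pi_1(\widetilde N)$ because $n$ is large. The second factor is not cyclic and acts freely on $S^3$, so it is irreducible on $\R^4$. By Schur's lemma $\Z_n$ acts by complex scalars, and we take $N'=L(n,\pm1)$, for which $Q(N')\neq0$.

Now assume $Q(N')=dQ(N)\neq0$. Then $\alpha$ is non-trivial on the fiber of $N'$. The corresponding $n$-fold cover $\widetilde N'$ covers $\widetilde N$ with degree $d$, so the torsion of $H_1(\widetilde N')$ has universally bounded order. Take $D$ larger than this bound and the bound on $d$. In the Anosov case the monodromies of $N'$ and $\widetilde N'$ have the same trace, so the two torsion groups have the same order. This order is divisible by $n$ since $\beta\alpha\neq0$, which is impossible. In the circle bundle case the Euler numbers of $\widetilde N'$ and $N'$ are $e$ and $ne$, with $0<|e|\leq D$. The fiber $h$ generates the torsion of $H_1(N')$ and has self-linking $\pm1/(ne)$, so $Q(N')=\pm e\,\alpha(h)^2$. Hence $Q(N)$ is a square.
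\end{proof}

We fix this $L$ from now on.

\subsection{Limits at infinity}
We use the following notation.
\begin{itemize}
\item A \emph{minimal geodesic} is a unit speed minimizing geodesic starting at $p$. A \emph{ray} is one defined for all positive time. Every end contains a ray.
\item For an end $E$, let $U_s$ be the component of $\{r>s\}$ containing $E$, and let $\Sigma_s\equiv\p U_s$.
\item If $c$ is a minimal geodesic with $c(s)\in\Sigma_s$, then $c(t)\in\Sigma_t$ for $t\leq s$. We call $c(t)$ an \emph{ancestor} of $c(s)$.
\end{itemize}

\begin{lemma}\label{lem:basic}
Given $\Lambda>1$, the following hold for $s$ large, independently of $E$.
\begin{itemize}
\item[(a)] $\Sigma_s$ is connected.
\item[(b)] Let $c,c'$ be minimal geodesics defined up to a time $t\in[s,\Lambda s]$. If $d(c(s),c'(s))\leq\eta s$ with $\eta\leq1/5$, then $d(c(t),c'(t))\leq2\eta t$.
\end{itemize}
\end{lemma}

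\begin{proof}
(a) Suppose $\Sigma_s=K_0\sqcup K_1$ with both parts compact and non-empty. A continuous function on $\overline U_s$ equal to $0$ on $K_0$ and $1$ on $K_1$ extends to a map $M\to\R/\Z$ which is constant outside $U_s$. This map is non-trivial on a loop which enters $U_s$ through $K_0$ and leaves through $K_1$. But for $s$ large, loops in $B(p,s)$ generate $H_1(M;\mathbb Q)$.

(b) Hessian comparison gives $\nabla^2(r^2/2)\leq(1+o(1))g$ in the barrier sense as $r\to\infty$. Integrate this along a segment from $c(t)$ to $c'(t)$. By the first variation formula its length $l(t)$ satisfies $tl'\leq(1+o(1))l$.
\end{proof}

We recall the local description of collapsing with bounded curvature \cite{Fukaya2}. Let $x_i\to\infty$ and rescale so that $r(x_i)=1$. The pull-back metrics on the open unit balls of $T_{x_i}M$ converge to the Euclidean metric, locally in $C^{1,\alpha}$ in harmonic coordinates. The local deck transformations of $\exp_{x_i}$ converge in $C^1$ to a closed pseudogroup $\G$ of Euclidean motions. Its Lie algebra $\fg$ is nilpotent, hence abelian.

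We call the ball with this pseudogroup a \emph{chart}. The points at bounded distance from $x_i$ in the metric $r^{-2}g$ converge to a connected space $X$ covered by quotients of charts, which we call a \emph{limit}. It carries the limit function $r>0$, and the sets $\{r\geq u\}$ are complete. All its charts have the same $\fg$ up to conjugation, and $\dim X=4-\dim\fg$. If $x_i\in\Sigma_{s_i}$ for a fixed end $E$, we call $X$ a \emph{limit of $E$}. A limit of rescalings of $X$ is again a limit.

A unit speed curve $c$ in $X$ with $r(c(t))=t$ on $(0,t_0]$ is called \emph{radial}. Every point lies on one. At an interior point of a radial curve $r$ is differentiable in the chart, so the radial curve through this point is unique, and it is a limit of minimal geodesics. In the chart centered at $c(t_0)$ the curve lifts to a radius. We call its endpoint $q\in\R^4$ the \emph{foot} of $c$.

For a local isometry $\phi$, let $|\phi|_x$ be the supremum of its displacement on the ball of radius $r(x)/10$ around $x$, divided by $r(x)$. We use the same notation for vector fields. If $\phi$ is a Euclidean motion with rotation part $R$, then
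\begin{equation}\label{e:norm}
|\phi|_{c(u)}\asymp\|R-I\|+u^{-1}|\phi(q)-q|
\end{equation}
with absolute constants, and similarly for Killing fields.

Let $\phi$ be a deck transformation at $x_i$, and suppose $l|\phi|_{x_i}\leq t$ with $t$ small. The first $l$ powers of $\phi$ have derivative $I+O(t)+o(1)$, so a telescoping sum gives
\begin{equation}\label{e:power}
\phi^l(y)-y=l\,\big(I+O(t)+o(1)\big)(\phi(y)-y).
\end{equation}
If $\phi_i\neq\mathrm{id}$ and $|\phi_i|_{x_i}\to0$, its $\lfloor t/|\phi_i|_{x_i}\rfloor$-th powers converge to a one-parameter subgroup $\exp(t\xi)$. Letting $t\to0$ in \eqref{e:power} we get, locally uniformly in the chart,
\begin{equation}\label{e:inf}
(\phi_i-\mathrm{id})/|\phi_i|_{x_i}\to\xi\in\fg\setminus\{0\}.
\end{equation}

\subsection{Weights and round limits}
A \emph{weight} for a collection of ends is a positive function $w$ on their sets $\Sigma_s$, for $s$ large, satisfying the following with a fixed constant $C$.
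\begin{itemize}
\item[(W1)] $w(x)\leq Cw(y)$ if $x,y\in\Sigma_s$ and $d(x,y)\leq s/10$.
\item[(W2)] Given $\Lambda$, for $s$ large we have $w(x)\leq Cw(y)$ whenever $y\in\Sigma_t$ is an ancestor of $x\in\Sigma_s$ and $t\geq s/\Lambda$.
\item[(W3)] Suppose minimal geodesics $c_i$ to $\Sigma_{s_i}$ converge to a radial curve whose foot has a $\fg$-orbit of dimension at least 2. Then
$$\lim_{u\to0}\liminf_{i\to\infty}\frac{w(c_i(us_i))}{w(c_i(s_i))}=\infty.$$
\end{itemize}

Our first weight measures how 3 dimensional $M$ looks. Fix a small absolute constant $\epsilon_0$. Let $\nu(x)$ be the number of deck transformations at $x$ with $|\phi|_x\leq\epsilon_0$. Let $\lambda(x)$ be the least norm of a non-trivial one, or $\epsilon_0$ if there is none. Put $w_0\equiv(\nu\lambda)^{-1}$.

\begin{lemma}\label{lem:w0}
The function $w_0$ is a bounded weight for the collection of all ends. In the situation of (W2) we also have $\nu(y)\leq C\nu(x)$. Along a sequence defining a limit, $w_0$ is bounded away from zero if $\dim\fg\leq1$, and tends to zero otherwise.
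\end{lemma}

\begin{proof}
It suffices to check each estimate along sequences defining a limit. The deck transformations of norm at most $1/100$ fall into boundedly many sets of small diameter, and each set can be translated to the identity. So there are at most $C\nu(x)$ of them. The norms at nearby points are comparable, by \eqref{e:inf} and the corresponding fact for Euclidean motions. This gives (W1). By \eqref{e:power}, the powers of an element of least norm show that $\nu\geq C^{-1}\lambda^{-1}$. Hence $w_0\leq C$.

Let $x=c_i(s_i)$ and $y=c_i(us_i)$ with $u$ fixed. By \eqref{e:norm}, the set $\Gamma$ counted by $\nu(y)$ continues along $c_i$ to a set of elements of norm at most $C\epsilon_0$ at $x$. Suppose $\psi_1,\dots,\psi_J\in\G$ have norm at most $\epsilon_0$ at $x$, and that as motions of $\R^4$ they satisfy $|\psi_a^{-1}\psi_b|_y\geq C_0\epsilon_0$ for $a\neq b$. Here $C_0$ is a large absolute constant. Then the translates of $\Gamma$ by approximations of the $\psi_a$ are disjoint, so
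\begin{equation}\label{e:pack}
J\nu(y)\leq C\nu(x).
\end{equation}
Taking $J=1$ gives the claim about $\nu$.

Put $K=\lambda(y)/\lambda(x)$. By \eqref{e:norm} and \eqref{e:inf} we have $K\leq C/u$. If $K>1$, let $\phi$ realize $\lambda(x)$. Take the $\psi_a$ to be the limits of $\phi^l$, where $0\leq l\leq\epsilon_0/\lambda(x)$ runs over the multiples of $\lceil2C_0\epsilon_0/\lambda(y)\rceil$. By \eqref{e:power}, applied in $\R^4$, they are separated as required, and $J\geq K/C$. So \eqref{e:pack} gives (W2). If the orbit of the foot has dimension at least 2, then \eqref{e:norm} allows us to choose $J\geq\kappa u^{-2}$ elements of $\exp\fg$, with $\kappa>0$ independent of $u$. Then $w_0(y)/w_0(x)\geq\kappa/(Cu)$, which is (W3).

If $\fg=0$, then $\nu$ stays bounded by \eqref{e:inf}. Otherwise let $\phi$ have least norm, and call the elements $\phi^l$ with $|l|\leq\epsilon_0/(2\lambda)$ its small powers. They converge to an arc of a one-parameter subgroup. If $\dim\fg\geq2$, this arc has arbitrarily many disjoint small translates in $\G$, so $\nu\lambda\to\infty$.

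Finally suppose $\dim\fg=1$. Let $\psi$ have least norm among the elements which are not small powers, and suppose $|\psi|\to0$. Put $l=\lfloor|\psi|/|\phi|\rfloor$. By \eqref{e:power} and \eqref{e:inf}, one of $\psi\phi^{\pm l}$ has norm at most $(\frac12+o(1))|\psi|$. It is therefore a small power with exponent $o(\lambda^{-1})$, and so is $\psi$, a contradiction. Hence all elements in a fixed neighborhood of the identity are small powers, and $\nu\lambda$ stays bounded.
\end{proof}

For each end choose a maximal $2^j/100$-separated subset $F_j\subset\Sigma_{2^j}$. We call $j$ the \emph{level}. Given a weight put $W_j\equiv\sum_{x\in F_j}w(x)$. By Lemma \ref{lem:basic}(b), ancestors of distinct points of $F_j$ remain separated. So for any fixed $l$ and all large $a$,
\begin{equation}\label{e:mono}
W_j\leq CW_a,\qquad \#F_j\leq C\,\#F_a\qquad(a\leq j\leq a+l),
\end{equation}
with $C$ independent of $l$. When we say that $l_i\to\infty$ \emph{slowly}, we require at least that Lemma \ref{lem:basic}(b), (W2) and \eqref{e:mono} hold over the $l_i$ levels in question.

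We call a limit \emph{round} if it has the form $(\R^4\setminus O)/G$, where $O$ is a point or a line, $r$ is the distance to $O$, and $G$ is a closed group of motions which preserves $O$, acts transitively on it, and induces the pseudogroups of the charts. The level sets of a round limit are compact quotients of $S^3$ or $S^2$. So if it is based at points of $F_{j_i}$, then Lemma \ref{lem:basic}(a) bounds $\#F_{j_i}$ by an absolute constant for large $i$.

The next proposition is our substitute for the cone assumption.

\begin{proposition}\label{prop:round}
Let $w$ be a weight for ends $E_i$. Suppose $a_i\to\infty$, $b_i-a_i\to\infty$ slowly, and $W_{a_i}/W_{b_i}$ is bounded. Then there is a round limit based at points $x_i\in F_{j_i}$, where $j_i-a_i\to\infty$ and $b_i-j_i\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of base points.} We drop the index $i$. By \eqref{e:mono} all $W_j$ with $a\leq j\leq b$ are comparable to $W_a$. Give $\mathcal F=\bigsqcup_{j=a}^bF_j$ the measure $w$. Its total mass is comparable to $(b-a)W_a$.

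Let $\eta\leq1/100$ and $j<b$. Call $x\in F_j$ \emph{$\eta$-bad} if some $z\in\Sigma_{2^j}$ within $2^j/100$ of $x$ is at distance more than $\eta2^j$ from all level $j$ ancestors of $\Sigma_{2^{j+1}}$. For each bad $x$ choose such a $z$ and a minimal geodesic to it. Two of these geodesics which end at levels $j<j'$ are more than $\eta2^j$ apart at level $j$, hence more than $\eta2^{a-1}$ apart at level $a$. Those which end at the same level $j$ are indexed by distinct points of $F_j$ near their endpoints. So only boundedly many of them meet a given ball of radius $\eta2^{a-3}$ at level $a$. By (W1) and (W2), the $\eta$-bad points of $\mathcal F$ have total mass at most $C(\eta)W_a$.

For $x\in F_j$, let $h(x)$ be the mass of the points of $F_a$ within $2^a/100$ of a level $a$ ancestor of $\Sigma_{2^j}\cap B(x,2^j/10)$. By Lemma \ref{lem:basic}(b), each point of $F_a$ is counted for boundedly many $x\in F_j$. Thus $\sum_{F_j}h\leq CW_a$, and $h/w$ has bounded mean on $\mathcal F$.

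Join two points of $F_j$ by an edge if their distance is at most $2^j/10$. Join $x\in F_j$ to $y\in F_{j-1}$ if some point of $\Sigma_{2^j}$ within $2^j/10$ of $x$ has a level $j-1$ ancestor within $2^{j-1}/10$ of $y$. This graph has bounded valence, and adjacent vertices have comparable weights. So passing from a set to its $R$-neighborhood multiplies the mass by at most $C^R$.

By Markov's inequality there are constants $H_R$, for $R=1,2,\dots$, such that on at least half of the mass of $\mathcal F$ the following holds: for every $R$, we have $h\leq H_Rw$ on the $R$-neighborhood of the vertex. For fixed $R$ and $\eta$, the $R$-neighborhood of the $\eta$-bad vertices and of $F_a\cup F_b$ has relative mass tending to zero. We can therefore choose $x_i$ so that, for any fixed $R$ and $\eta$ and large $i$, its $R$-neighborhood satisfies $h\leq H_Rw$, contains no $\eta$-bad vertex, and misses $F_a\cup F_b$. Let $X$ be the resulting limit.

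\emph{Step 2: every point of $X$ lies on an infinite radial curve.} Let $S_j\subset X$ consist of the limits of points of $\Sigma_{2^{j_i+j}}$ whose nearest point in $F_{j_i+j}$ stays at bounded graph distance from $x_i$. This set is closed, since nearby points have equal or adjacent nearest vertices. As there are no bad vertices, each point of $S_j$ lies on a radial curve which reaches $S_{j+1}$, hence on an infinite one.

Let $X_0$ be the union of these curves. It is closed. Let $y\in X_0$, choose $j$ with $2^j<r(y)$, and let $y'$ be close to $y$. By uniqueness of the radial curve to $y$, any radial curve to $y'$ is close to it. Approximations of $y'$ lie in $U_{2^{j_i+j}}$, so a radial curve to $y'$ passes through $S_j$. By uniqueness again $y'\in X_0$. Thus $X_0$ is open, and $X_0=X$. In particular $r$ is $C^1$ in each chart, and the foot $q(y)=y-r\nabla r$ is continuous.

\emph{Step 3: the feet lie locally on one orbit.} By (W3) and the bound on $h/w$, every foot has an orbit of dimension at most 1. Fix $y\in S_0$. Call two points of $S_0\cap B(y,1/100)$ related if their radial curves are within $u/10$ at time $u$ for arbitrarily small dyadic $u$. Given $J$ pairwise unrelated points, Lemma \ref{lem:basic}(b) and (W2) give $h/w\geq J/C$ at a vertex near $y$. So there is a finite maximal family $y_1,\dots,y_J$ of pairwise unrelated points.

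Suppose $y'$ is related to $y_l$. Lift its radial curve so that at time $u$ it is within $u/10$ of the lifted curve to $y_l$. By the proof of Lemma \ref{lem:basic}(b), the lifts stay within $t/10$ at all times $t\in[u,1]$. We obtain $\phi_u\in\G$ with $|\phi_u(y')-y_l|\leq1/10$ and $|\phi_u(q(y'))-q(y_l)|\leq3u$. These elements lie in a fixed compact subset of $\G$, so $\phi(q(y'))=q(y_l)$ for some $\phi$ in this subset.

A compact subset of $\G$ is covered by finitely many translates of a compact neighborhood of the identity in $\exp\fg$. So the feet of the points near $y$ lie in finitely many compact pieces of orbits. By continuity they lie in a single orbit $O$.

\emph{Step 4: conclusion.} Since $r$ is $\fg$-invariant, the radial curves are normal to $O$. By invariance of domain, those passing near $y$ correspond to an open subset of the unit normal bundle of $O$. This description holds near every point of the complete set $\{r=1\}$, so it continues along every path in the unit normal bundle. If $O$ were a curve other than a line, some radial curve would pass through a focal point. Beyond it the curve would not minimize the distance from a lower level set, which is impossible. Thus $O$ is a point or a line. Since $\R^4\setminus O$ is simply-connected, the charts combine to a map from $\R^4\setminus O$ onto $X$, and their pseudogroups extend to a group $G$ as required.
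\end{proof}

\begin{corollary}\label{cor:round}
Let $w$ be a weight for which $W_j$ is bounded in terms of $\#F_j$. Suppose $b_i\to\infty$ and $W_{b_i}$ is bounded away from zero, for ends $E_i$. Then $\#F_{b_i}$ is bounded. Moreover, if $l_i\to\infty$ slowly, there is a round limit at levels $j_i$ with $b_i-j_i\to\infty$ and $j_i-(b_i-l_i)\to\infty$, along which $w$ is bounded away from zero.
\end{corollary}

\begin{proof}
We first show that $W_j$ is bounded above, uniformly in the end. For fixed $j$ there are only finitely many possible sets $U_{2^j}$. So if there were no bound, we could find ends $E_i'$ and first levels $b_i'\to\infty$ at which $W_{b_i'}\geq i$. Proposition \ref{prop:round} would then give a round limit at slightly earlier levels. There $\#F_j$ and hence $W_j$ are bounded, which contradicts \eqref{e:mono}.

Now apply Proposition \ref{prop:round} with $a_i=b_i-l_i$. The remaining claims follow from \eqref{e:mono}, (W1) and Lemma \ref{lem:basic}(a).
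\end{proof}

The round limit in Corollary \ref{cor:round} can be based on any rays $\gamma_i$ in $E_i$. If $l_i$ grows slowly enough, it is thus a blow-up, as $r\to0$ along the limit ray, of the limit based at $\gamma_i(2^{b_i})$.

\subsection{Plain ends}
Put $\delta=1/(100n)$. A deck transformation $\phi$ at $x$ has a rotation part $R$, given by the holonomy of the corresponding loop, and a rescaled translation part $b=\phi(0)/r(x)$. We call $x$ \emph{plain} if there is a line $\ell\subset T_xM$ through the origin such that
$$\|R-I\|<\delta,\quad|b|<2\delta\qquad\Longrightarrow\qquad\|R-I\|\leq\delta/10,\quad d(b,\ell)\leq\delta/10.$$
An end is \emph{plain} if some ray in it is plain on intervals $[s_i,\Lambda_is_i]$ with $s_i,\Lambda_i\to\infty$.

\begin{proposition}\label{prop:plain}
$M$ has only finitely many plain ends.
\end{proposition}

\begin{proof}
We claim that there are $s_0$ and $\Lambda$ with the following property. If a ray $\gamma$ is plain on $[s,\Lambda s]$ and $s\geq s_0$, then it is plain on $[s/2,s]$, and every ray through $\Sigma_{s/2}$ passes through $\Sigma_{2s}$. Here $\Sigma$ refers to the end containing $\gamma$.

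Granting the claim, the ray of a plain end is plain on $[s_0,\infty)$. It then follows inductively that every ray through $\Sigma_{s_0/2}$ lies in this end. So the end is determined by $U_{s_0/2}$, for which there are finitely many choices.

To prove the claim, consider rays $\gamma_i$ which are plain on $[s_i,\Lambda_is_i]$ with $s_i,\Lambda_i\to\infty$. Let $X$ be the limit at $\gamma_i(s_i)$ and $\gamma$ the limit ray. A fixed motion with $\|R-I\|<\delta$ moves $\gamma(t)$ by less than $2\delta t$ for large $t$. Applying plainness to elements of $\exp\fg$, we see that $\fg$ consists of translations and has dimension at most 1. Hence $X$ is a flat orbifold of dimension $d=3$ or $4$.

By Lemma \ref{lem:w0} and Corollary \ref{cor:round}, some blow-up of $X$ along $\gamma$ is round, with Lie algebra of dimension at most 1. This algebra contains $\fg$, and it vanishes if $\fg=0$ by the bound on $\nu$. So it equals $\fg$, and the blow-up is $(\R^d\setminus\{0\})/\Gamma$ with $\Gamma$ finite.

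This is a convergence of flat orbifolds without collapsing. Therefore for some small $u$ there is a region around $\gamma(u)$ which is a quotient of a shell in $\R^d$ close to $\{u/2<|y|<2u\}$. The quotient is by a finite group of motions close to $\Gamma$. Such a group fixes a point near the origin, so the region contains a quotient $S$ of a round sphere of radius about $u$. By Lemma \ref{lem:basic}(a), the sets $\Sigma_{3us_i/2}$ converge into this region. It follows that $S$ is the entire boundary of the part of $X$ outside it. Filling in $S$ with the quotient of a ball gives a complete flat orbifold
$$X^+=\R^d/G,\qquad G\text{ discrete}.$$
(Compare the treatment of flat ends in \cite{ES}.)

Apply plainness at $\gamma(t)$, for large $t$, to elements of $G$. When $d=3$ we lift them to $\G$, and by orientability those with small rotation part preserve the direction of $\fg$. If $0<\|R-I\|<\delta$, then some power has $\delta/10<\|R^l-I\|<\delta$, which is excluded. So the rotation parts of $G$ form a finite group. Since $\delta$ is not an algebraic integer, $\|R-I\|=\delta$ does not occur either. The translations in $G$, together with $\fg$, span at most a line, since otherwise they would become dense in a plane as $t\to\infty$.

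Consequently, at each point of $\gamma([1/2,1])$, all elements of $\G$ with $\|R-I\|\leq\delta$ are translations along one line. Hence $\gamma_i$ is plain on $[s_i/2,s_i]$ for large $i$. Moreover $X^+$ is a finite quotient of $\R^3$, $\R^4$ or $\R^3\times S^1$, so it has one end. Any rays $\gamma_i'$ through $\Sigma_{s_i/2}$ pass through $\Sigma_{3us_i/2}$, so they converge to a ray in $X^+$. This ray can be joined to $\gamma$ within $\{r>3\}$. So $\gamma_i'$ passes through $\Sigma_{2s_i}$ for large $i$. The claim follows.
\end{proof}

\subsection{Lens space ends}
Let $E$ be an end diffeomorphic to $L\times[0,\infty)$ and let $\gamma$ be a ray in it. By Proposition \ref{prop:plain} it suffices to show that $E$ is plain. A closed connected hypersurface far out in $E$ separates the two ends of $L\times(0,\infty)$ exactly when its intersection number with $\gamma$ is odd.

\begin{lemma}\label{lem:order}
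Let $(\R^4\setminus O)/G$ be a round limit of $E$. If $O$ is a point, then $G$ is finite of order $n$. If $O$ is a line and $\fg$ consists of the translations along it, then $G$ has $1$ or $n$ components.
\end{lemma}

\begin{proof}
Mollify the rescaled function $r^2$ on the local covers, using a kernel which depends only on the distance. By Hessian comparison, the resulting function, its gradient and its Hessian converge to those of $d(\cdot,O)^2+\mathrm{const}$. A level set gives closed connected hypersurfaces $N_i$ of bounded diameter which $\gamma$ crosses once. Their curvature converges to that of $S^3$ or $S^2\times\R$.

In the first case $\pi_1(N_i)$ is finite, hence equal to $\Z_n$ by Lemma \ref{lem:lens}. Klingenberg's injectivity radius estimate for simply-connected strictly quarter-pinched manifolds \cite{KS} bounds the volume of $N_i$ from below. So there is no collapsing, and $N_i\cong S^3/G$.

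In the second case $N_i$ collapses with bounded curvature to $S^2/\Gamma$, where $\Gamma$ is the group of components of $G$. This group acts effectively, by orientability. By \cite{Fukaya2}, $N_i$ is Seifert fibered over $S^2/\Gamma$. So $\pi_1(N_i)$ is virtually cyclic and surjects onto $\Gamma$, and Lemma \ref{lem:lens} applies again.
\end{proof}

Suppose from now on that $E$ is not plain. We will obtain a contradiction.

\begin{lemma}
Every limit of $E$ has $\dim\fg=2$.
\end{lemma}

\begin{proof}
If some limit has $\dim\fg\leq1$, then so does some round limit, by Lemma \ref{lem:w0} and Corollary \ref{cor:round}. If $O$ is a line, then $\fg$ is generated by a screw motion along it, and a further blow-up makes this a translation. By Lemma \ref{lem:order}, each element of $G$ is then a translation along $O$ or has $\|R-I\|\geq2\sin(\pi/n)>\delta$. So $E$ is plain, contrary to our assumption.

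If $\dim\fg=3$, then $X$ is 1 dimensional and the connected sets $\Sigma_{s_i}$ shrink to a point of the limit ray. By Fukaya's fibration theorem \cite{Fukaya1}, a neighborhood fibers over an interval with infranil fibers. These have intersection number $\pm1$ with $\gamma$, contradicting Lemma \ref{lem:lens}(a). Finally $\dim\fg=4$ is impossible, since $r$ is invariant and not constant.
\end{proof}

\begin{lemma}\label{lem:CFG}
There is a connected open set $\Omega\subset L\times(0,\infty)$, containing $B(x,s/2)$ for all large $s$ and all $x\in\Sigma_s$, and a locally constant sheaf $\ft$ of 2 dimensional abelian Lie algebras of vector fields on $\Omega$, such that the following hold.
\begin{itemize}
\item The orbits are compact, and $\ft$ generates a $T^2$ action on a finite cover of a neighborhood of each orbit.
\item In the chart of any limit of $E$, on the ball of radius $1/2$, the algebra $\ft$ converges to $\fg$ in $C^1$. The lattice $\ft_\Z$ of fields with $2\pi$-periodic flow becomes dense in $\fg$.
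\end{itemize}
\end{lemma}

\begin{proof}
This is the construction of Cheeger-Fukaya-Gromov \cite{CFG}; compare \cite[Lemma 2.2]{LS} and \cite[Proposition 3.4]{LZ}. Over the rescaled balls in question, the frame bundle collapses by exactly 2 dimensions in every limit. So it has equivariant local fibrations by 2-tori whose intrinsic diameters tend to zero. In \cite{CFG} these fibrations and their affine structures are made compatible on overlaps. Since all fibers have the same dimension, they then agree, and this defines $\ft$.

The fields are Killing for a metric of bounded curvature which is $C^1$ close to the rescaled $g$. So after normalization they converge in $C^1$. The lattice becomes dense because the fibers shrink, and its time $2\pi$ flows are deck transformations in the chart. Hence the limit of $\ft$ lies in $\fg$, and equality holds by dimension.
\end{proof}

\begin{lemma}\label{lem:axes}
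There are sections $v,v'$ of $\ft_\Z$ on $\Omega$, each defined up to sign, which span a sublattice of index $n$. For all large $s$, each of them vanishes somewhere within $s/5$ of $\Sigma_s$, and is there a rotation of period $2\pi$ around a surface.
\end{lemma}

\begin{proof}
The orbit space $B$ is a connected surface with boundary. Remove from it the discrete set of cone points and corners. By the slice theorem and orientability, the interior points then correspond to tori. The preimage of a short arc ending transversely on $\p B$ is either a solid torus or a twisted interval bundle over the Klein bottle. In the first case we call the endpoint an \emph{axis point}. The meridian is then a primitive lattice vector which vanishes over this point. Embedded circles and arcs in $B$ thus give closed hypersurfaces with virtually solvable fundamental groups. Call the curve \emph{essential} if its hypersurface separates the two ends. By Lemma \ref{lem:lens}(a), an essential curve is an arc joining two axis points, whose meridians span a sublattice of index $n$.

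Average over the orbits a smoothing of the characteristic function of $U_s$. Some component of a generic level set has odd intersection number with $\gamma$. This gives an essential arc $I_s$ whose preimage lies within $s/5$ of $\Sigma_s$. Fix one such arc $I$, with meridians $v$ and $v'$. By Lemma \ref{lem:lens}(a), the fundamental group of a torus orbit surjects onto $\pi_1(L)$. By Lemma \ref{lem:lens}(b), the two meridians of an inessential arc between axis points therefore agree up to sign.

The arc $I$ separates $B$. So $\pi_1(B)$ is generated by simple loops $c$ which meet $I$ only at an interior base point. Follow $I$ from the endpoint with meridian $v$ to the base point, go around $c$ in the appropriate direction, and return alongside $I$. The resulting embedded arc is inessential, because its hypersurface is homologous modulo 2 to the torus bundle over $c$. Hence the monodromy of $c$ preserves $\pm v$. The same holds for $v'$, so both extend to $\Omega$ up to sign.

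Finally, join an endpoint of $I_s$ to the base point by an embedded path which is otherwise disjoint from $I$. Together with the two halves of $I$, it forms two arcs whose classes modulo 2 add up to that of $I$. So one of them is inessential, and the meridian at this endpoint is $\pm v$ or $\pm v'$. The two meridians of $I_s$ are independent, so both occur.
\end{proof}

\begin{proposition}\label{prop:same}
In every limit of $E$, the algebra $\fg$ is spanned by a rotation field $\p$ of period $2\pi$ around a plane and a translation along this plane. Each of $v$ and $v'$ converges to $\pm\p$.
\end{proposition}

\begin{proof}
We use a second weight, $w(x)\equiv|v|_x$. Properties (W1) and (W2) follow from Lemma \ref{lem:CFG} and \eqref{e:norm}. So does (W3): if the foot has a 2 dimensional orbit, then no non-zero element of $\fg$ vanishes there.

Take $x_i\in\Sigma_{s_i}$ within $s_i/5$ of a zero of $v$. Then $v/|v|_{x_i}$ converges in $C^1$ to a non-zero Killing field with a zero. At the zero of $v$ the eigenvalues of $\nabla v$ are $\pm\sqrt{-1},0,0$. It follows that $|v|_{x_i}$ is bounded above and below, and that $v$ converges to a rotation of period $2\pi$ around a plane. So $W_j$ is bounded away from zero. By (W1) and connectedness, it is also bounded above in terms of $\#F_j$. Corollary \ref{cor:round} now shows that $\#F_j$ is bounded. Hence in every limit of $E$, both $v$ and $v'$ converge to such rotations. Denote the limit of $v$ by $\p$.

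Since $\fg$ is abelian, it is spanned by $\p$ and a Killing field of the fixed plane of $\p$. Suppose the latter is a rotation. Apply Corollary \ref{cor:round} to a slowly growing range of levels above the given one. We get a round blow-down of the limit. Its Lie algebra contains rotations in two orthogonal planes, so it preserves no line. Thus $O$ is a point, and this contradicts Lemma \ref{lem:order}. So the second generator is a translation. The only rotations of period $2\pi$ in $\fg$ are then $\pm\p$.
\end{proof}

We can now run the argument of \cite{LS}, in a discrete form along $\gamma$. Put $x_j=\gamma(2^j)$, and choose the signs of $v,v'$ continuously along $\gamma$. A limit at $x_j$ also contains the limit of $x_{j+1}$, so the relative sign in Proposition \ref{prop:same} is eventually constant. We may thus assume that $e\equiv v-v'$ satisfies $|e|_{x_j}\to0$. Write
$$e=\tau_jv+\xi_j,\qquad\langle\nabla\xi_j,\nabla v\rangle(x_j)=0,\qquad\sigma_j\equiv|\xi_j|_{x_j}>0.$$
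Then $\tau_j\to0$. In any limit at $x_j$, the field $\xi_j/\sigma_j$ converges in $C^1$ to a unit translation field. Evaluating at $x_{j+1}$ we obtain
\begin{equation}\label{e:key}
\tau_{j+1}-\tau_j=o(\sigma_j),\qquad\sigma_{j+1}/\sigma_j\to1/2.
\end{equation}
Summing from infinity gives
\begin{equation}\label{e:frozen}
|\tau_j|\leq\sum_{l\geq j}|\tau_{l+1}-\tau_l|=o(\sigma_j).
\end{equation}

Every element of $\ft_\Z$ has the form
$$n^{-1}(av+be)=n^{-1}\big((a+b\tau_j)v+b\,\xi_j\big),\qquad a,b\in\Z.$$
If a sequence of such elements converges in a limit at $x_j$, then $b\sigma_j$ is bounded, so $b\tau_j\to0$ by \eqref{e:frozen}. The $\p$-component of the limit therefore lies in $n^{-1}\Z$. This contradicts the density in Lemma \ref{lem:CFG}. Hence $E$ is plain, and Theorem \ref{thm:finite} is proved.

\section{Construction of the example}\label{sec:example}

We build $M$ by repeatedly modifying flat ends. A modification has \emph{error} at most $\epsilon$ if $r^2|Rm|\leq\epsilon$ on the new part. Each modification below can be made beyond any prescribed distance. We only need upper bounds on $r$, and these come from following the radial coordinates.

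\subsection{Model flat ends}
Consider the metrics
$$dt^2+f(t)^2d\theta^2+h\qquad\text{on }[t_0,\infty)\times S^1\times T^2,$$
where $h$ is flat and $\theta$ has period $2\pi$. We call such an end a \emph{cylinder} if $f$ is constant, and a \emph{cone of angle $2\pi a$} if $f=at$. The slow change of cone angle in the next lemma is the device behind the surfaces of \cite{Abresch} and \cite[Theorem 2]{Lott}.

\begin{lemma}\label{lem:moves}
\begin{itemize}
\item[(a)] A cone of angle $2\pi$ can be replaced, with zero error, by a piece with two cylindrical ends.
\item[(b)] A cylinder can be changed, with arbitrarily small error, into a cone with any prescribed angle, any linear splitting $T^3=S^1\times T^2$, and any $h$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), embed a large Euclidean disc isometrically in a wide flat cylinder $\R\times S^1$, and multiply its complement by $T^2$.

For (b), join the given flat metric on $T^3$ to $d\theta^2+h$ by a path of flat metrics. Traverse it with speed $\eta$ in the variable $\log t$. The curvature is $O(\eta t^{-2})$. Next take $f=1+\eta\varphi(t/T)$, where $T$ is large, $\varphi=0$ on $[0,1]$ and $\varphi(u)=u$ for $u\geq2$. The curvature is $O(\eta t^{-2})$ on $[T,2T]$ and vanishes elsewhere. After shifting $t$ we have a cone $f=at$. Much further out, move $\log a$ to its desired value with speed $\eta$ in $\log t$. The curvature is again $O(\eta t^{-2})$.
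\end{proof}

\subsection{Attaching lens space ends}
The next step interpolates between two flat screw quotients, as in \cite[Section 3]{LS}. We do this over a branched cover of the half plane, so that the result can be attached to a cone.

\begin{proposition}\label{prop:block}
A cone of angle $4\pi$, with $T^2$ the square torus $\R^2/\Z^2$, can be replaced with arbitrarily small error by a piece $P$ with two ends diffeomorphic to $L\times[0,\infty)$. The piece $P$ is orientable, $H_1(P;\mathbb Q)$ is generated by the $\theta$-circle, and $H_1(T^2;\mathbb Q)$ maps to zero in it.
\end{proposition}

\begin{proof}
Let $(B,g_B)$ be the double cover of $\mathbb H=\{(\rho,z):\rho\geq0\}$ branched at $(1,0)$. It has a cone point of angle $4\pi$, two boundary lines and two ends. Each end is adjacent to both lines. Let $t$ be the distance to the cone point. Fix a smooth function $\chi$ on $B$ which is $0$ near the first line and on $\{t\leq1/4\}$, is $1$ near the second line, and depends only on the polar angle far out in each end.

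Take a large integer $N$ with $N(k-1)\equiv1\bmod n$. The vectors $v=(N,n)$ and $v'=(N+1,n)$ are primitive in $\Z^2$. Put $d=|v|/2\pi$. Choose orthonormal coordinates $(x,y)$ for $d^{-2}h$ in which
$$v=(2\pi,0),\qquad v'=\frac{2\pi}{1+a}(1,-b).$$
Then $a,b=O(N^{-1})$. On $B\times T^2$ define
\begin{equation}\label{e:block}
g_N=g_B+\rho^2(1+a\chi)^2dx^2+(dy+b\chi\,dx)^2.
\end{equation}
Collapse the circles in the direction $v$ over the first line, and those in the direction $v'$ over the second. Where $\chi$ is constant, a linear change of $(x,y)$ turns \eqref{e:block} into $d\rho^2+dz^2+\rho^2dx^2+dy^2$. Near either line this change takes the collapsed vector to $(2\pi,0)$. So $g_N$ is smooth and flat there.

We claim that $|Rm|\leq CN^{-1}t^{-2}$ on the support of $d\chi$. On compact sets this is clear, because the curvature does not depend on the lattice and vanishes when $a=b=0$. Far out on the support we have $\rho\asymp t$. On the region $t\asymp R$, rescale the metric by $R^{-2}$ and divide $\rho,z,y$ by $R$. This gives \eqref{e:block} on a fixed region with $b$ replaced by $b/R$, and the claim follows.

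Near the cone point replace $\rho$ in \eqref{e:block} by $1+\psi(t/\eta)(\rho-1)$. Here $\eta$ is small, $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Since $|\rho-1|\leq t$, this creates curvature $O(\eta^{-1})=O(\eta t^{-2})$ on $\{\eta\leq t\leq2\eta\}$. After multiplying the metric by $d^2$, the region $\{t\leq\eta\}$ is exactly a cone of angle $4\pi$ times $(T^2,h)$. Attach $P=\{t\geq\eta/2\}$ to the given end at radius $\eta d/2$. For $N$ large we have $r\leq2d\cdot t$ on $P$, so the error is $O(\eta+N^{-1})$.

Since $v'\equiv kv\bmod n$ and $\det(v,v')=\pm n$, we can write $v'=kv+nu$ with $(v,u)$ a basis of $\Z^2$. So both ends have cross-section $L(n,k)$. The last assertion holds because $B$ is simply-connected and $v,v'$ span $\mathbb Q^2$.
\end{proof}

\subsection{Failure of the gap property}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Start with $\R^2\times T^2$, whose end is a cone of angle $2\pi$. At the $j$-th step, split the current cone into two cylinders by Lemma \ref{lem:moves}(a). Change the first back into a cone of angle $2\pi$ with the same torus factor, to be used in the next step. Change the second into a cone of angle $4\pi$, interchanging the $\theta$-circle with the first circle of $T^2$. To this cone attach a piece $P_j$ by Proposition \ref{prop:block}. Carry out the $j$-th step beyond distance $j$ and with error at most $1/j$.

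We obtain a connected complete manifold $(M,g)$ with infinitely many ends diffeomorphic to $L\times[0,\infty)$. Topologically it is the product of $T^2$ with a plane minus a sequence of discs, with $P_j$ glued to the $j$-th boundary torus. In particular it is orientable. Because of the interchange, the boundary of the $j$-th disc is rationally trivial in $P_j$, and the generator of $H_1(P_j;\mathbb Q)$ comes from the original $T^2$. So $b_1(M)\leq2$. By Theorem \ref{thm:finite}, $M$ has no $\AF$ metric.

Given $J$, change $g$ far out on the $2J$ ends of $P_1,\dots,P_J$ so that each becomes isometric to the end of the flat cone $\R^4/\Z_n$. On the rest of $M$ this changes $r$ by a bounded amount. Outside a compact set, the new metric has curvature only on the parts created after the $J$-th step. So its asymptotic curvature is at most $1/J$.
\end{proof}

\section{Further discussion}\label{sec:discussion}

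On the ends of $P_j$ the fields $v$ and $v'$ rotate at rates which differ by a constant of order $N^{-1}$. This constant makes the tori collapse, and it also contributes to the asymptotic curvature. By \eqref{e:key} it cannot be removed gradually. The proof of Theorem \ref{thm:gap} removes it from any finite number of ends, at the cost of a definite amount of curvature on a compact set. Theorem \ref{thm:finite} shows that no choice of metric avoids this cost on all the ends.

Our argument uses 3-manifold topology in Lemma \ref{lem:lens} and is confined to dimension 4. The products $M\times T^l$ also have metrics of arbitrarily small asymptotic curvature, but we do not know whether they have $\AF$ metrics.

\begin{question}
Does the gap property fail in every dimension $m\geq5$? Does it hold for manifolds of finite topological type?
\end{question}

For our example the infimum of $A$ over all complete metrics is zero and is not attained. This suggests a weaker form of Question \ref{q:gap}.

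\begin{question}
In a fixed dimension, can $\inf_gA(M,g)$ be positive and arbitrarily small?
\end{question}

\end{document}
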